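\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejem}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Cq}{{\mathcal C}_{\rm qc}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Homl}{\Hom_{\rm loc}}

\begin{document}

\title[Embedding schemes into finite spaces]
{A short proof of the embedding of schemes into schematic finite spaces}
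\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A15, 06A11, 18E35}
\keywords{Finite spaces, finite models, spectrum of a ringed space}

\begin{abstract}
A theorem of F.~Sancho de Salas embeds quasi-compact and quasi-separated schemes, fully faithfully, in the category of schematic finite spaces localized by qc-isomorphisms. We give a short proof that starts from the definitions. Every schematic finite space is a finite model of its Chevalley--Hakim spectrum, so the construction that defines the embedding applies to these spectra as well as to schemes. The theorem then follows by the argument of Yoneda's lemma. The proof needs neither faithfully flat descent nor fibered products of schematic spaces.
\end{abstract}

\maketitle

\section*{Introduction}

A sheaf of rings on a finite topological space amounts to a diagram of rings $\OO_x$ indexed by a finite preordered set. A quasi-compact and quasi-separated scheme $S$, with a suitable finite affine covering, gives such a diagram, called a finite model of $S$. In \cite{RFS}, Sancho de Salas introduced the category $\C$ of schematic finite spaces, which contains these models, and its localization $\Cq$ by qc-isomorphisms, in which all the models of $S$ become isomorphic. Choosing a model $\Phi(S)$ for each $S$ gives a functor to $\Cq$. The final result of that paper is that $\Phi$ is fully faithful \cite[Theorem 8.4]{RFS}. Our aim is to prove this theorem in a simpler way.

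The argument of \cite{RFS} glues the schemes $\Spec\OO_x$ into a ringed space, and shows by faithfully flat descent that a qc-isomorphism does not change the result. It relies on the theory built in sections 4--7 of that paper: the cohomology of projections and graphs, criteria for affineness, the extension of quasi-coherent modules, and the existence of fibered products in $\C$. Its last step concerns spaces in which the maps $\Spec\OO_{x'}\to\Spec\OO_x$ are open immersions, and in \cite{FSS} the theorem is stated for the localization of that subcategory. In $\Cq$ a morphism between two finite models may pass through spaces of a different kind (Example \ref{ZQ}), and we allow all of them. F.~Sancho and P.~Sancho \cite{Notes} treat the whole category. They rebuild the theory in terms of faithful flatness and flat epimorphisms of rings, and describe the morphisms between any two objects of $\Cq$ by means of the glued spaces; see also \cite[\S2]{Proper}. Their result is more general than the embedding theorem, and we do not reprove it.

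Here the schemes $\Spec\OO_x$ are not glued. To a ringed finite space $T$ we attach its spectrum $\wh T$ in the sense of Chevalley and Hakim (\cite{Hakim}, \cite{Gillam}), a locally ringed space whose underlying set is their \emph{disjoint} union. The point is that $T$ is always a finite model of $\wh T$. Hence the procedure of refining coverings, which is needed anyway to define $\Phi$ on morphisms of schemes, applies to every object of $\C$. This replaces all the theory listed above.

Section 1 fixes the definitions and lists the textbook facts that we use. In section 2 we compute the cohomology of the basic open subsets of $\wh T$, and we show that a qc-isomorphism does not change the set of morphisms from $\wh T$ to a scheme (Corollary \ref{invariance}). Section 3 constructs finite models of schemes and of spectra at the same time. Section 4 defines $\Phi$ and writes down its inverse on morphisms (Theorem \ref{main}).

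No result of \cite{RFS} or of its sequels is assumed, but some of our steps come from earlier work. For schemes, Propositions \ref{comparison}, \ref{descend}(1)--(2) and \ref{refine} and the definition of $\Phi$ are due to Sancho de Salas (\cite{RFS}, \cite{Homotopy}); we prove them in the form needed here. The space $\wh T$ is analogous to the cylinder of a diagram of posets in \cite{Lax}. The morphism $\epsilon$ of section 4 is a finite version of the retraction of the spectrum of a scheme onto that scheme, noted in \cite{BC}. Detecting open subsets by quasi-coherent ideals, as in Theorem \ref{factor}, is a familiar device in the reconstruction of schemes from their modules.

\section{Preliminaries}

\subsection{Ringed spaces}

Rings are commutative with unit. A \emph{morphism} is a morphism of ringed spaces. Morphisms of locally ringed spaces are called \emph{local}, and $\Homl$ denotes the set of them. We write qcqs for quasi-compact and quasi-separated. A module is quasi-coherent if it locally has a presentation by free modules.

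\begin{defn}
Let $E$ be a ringed space and $A=\OO(E)$. We call $E$ \emph{affine} if $H^i(E,\OO)=0$ for $i>0$ and $M\mapsto\wt M=M\otimes_A\OO_E$ is an equivalence from $A$-modules to quasi-coherent $\OO_E$-modules. The inverse is then the right adjoint $\Gamma(E,-)$.
\end{defn}

Affine schemes are affine in this sense. Every locally ringed space $E$ has a canonical local morphism $\rho\colon E\to\Spec\OO(E)$. Besides the elements of sheaf theory and scheme theory, we use two facts on cohomology.
\begin{enumerate}
\item On a noetherian space, in particular on a finite one, cohomology commutes with filtered direct limits \cite[III.2.9]{Hartshorne}.
\item (Flat base change.) If $V$ is a qcqs scheme over $A$ and $A\to A'$ is flat, then $H^i(V,\OO)\otimes_AA'=H^i(V\times_AA',\OO)$ \cite[Tag 02KH]{Stacks}.
\end{enumerate}

\begin{rem}\label{epi}
Let $p\colon E\to Z$ be a surjective morphism with $\OO_Z=p_*\OO_E$, and let $f\colon E\to Y$ be a morphism. Suppose that $f=gp$ as maps, with $g$ continuous. Then $\OO_Y\to f_*\OO_E=g_*\OO_Z$ makes $g$ into the unique morphism such that $f=gp$. In particular, $p$ is an epimorphism of ringed spaces.
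\end{rem}

\subsection{Schematic finite spaces}

The definitions of this subsection are those of \cite{RFS}. A \emph{ringed finite space} $X$ is a ringed space with finitely many points. We write $U_x$ for the smallest neighborhood of $x$, and $x\leq x'$ when $x'\in U_x$. The stalk of a sheaf at $x$ is its set of sections on $U_x$. We call $X$ a \emph{finite space} if all the restrictions $\OO_x\to\OO_{x'}$ are flat.

\begin{defn}\label{schematic}
Let $h\colon X\to Y$ be a morphism of finite spaces, and put $U_{xy}=U_x\cap h^{-1}(U_y)$. We call $h$ \emph{schematic} if the natural maps
\begin{align*}
H^i(U_{xy},\OO)\otimes_{\OO_x}\OO_{x'}&\to H^i(U_{x'y},\OO),\\
H^i(U_{xy},\OO)\otimes_{\OO_y}\OO_{y'}&\to H^i(U_{xy'},\OO)
\end{align*}
are bijective for all $i\geq0$, $x\leq x'$ and $y\leq y'$. (This is the stalkwise form of the condition that the direct images $R^i\Gamma_*\OO_X$ under the graph $\Gamma$ of $h$ be quasi-coherent.) A finite space is \emph{schematic} if its identity is. A \emph{qc-isomorphism} is a schematic morphism $h$ such that $h_*$ preserves quasi-coherence, every $h^{-1}(U_y)$ is affine, and $h_*\OO_X=\OO_Y$.
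\end{defn}

Let $\C$ be the category of schematic finite spaces and schematic morphisms, and $\Cq$ its localization by the qc-isomorphisms. Thus a functor on $\C$ that inverts the qc-isomorphisms extends uniquely to $\Cq$, and every morphism of $\Cq$ is a composite of schematic morphisms and inverses of qc-isomorphisms. We do not need the description of these composites as fractions given in \cite{RFS}. The statement of the theorem presupposes that schematic morphisms are closed under composition, but our proof reads the same if $\C$ is taken to be the category they generate.

\begin{prop}\label{comparison}
Let $\pi\colon E\to X$ be a morphism to a ringed finite space. Assume that $\OO_X=\pi_*\OO_E$ and that every $E_x=\pi^{-1}(U_x)$ is affine. Then, for every open subset $U$ of $X$, we have $H^i(U,\OO)=H^i(\pi^{-1}U,\OO)$, and $\pi^*$, $\pi_*$ are inverse equivalences between quasi-coherent modules on $U$ and on $\pi^{-1}U$. In particular, $U$ is affine if and only if $\pi^{-1}U$ is.
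\end{prop}

\begin{proof}
The first claim holds because $(R^i\pi_*\OO_E)_x=H^i(E_x,\OO)=0$ for $i>0$. The second says that $\pi_*$ preserves quasi-coherence and that the unit and counit are isomorphisms. This is local on $X$, so let $U=U_x$. Every quasi-coherent module on $E_x$ is of the form $\wt M$, for an $\OO_x$-module $M$. The same is true on $U_x$, since a presentation near $x$ is defined on all of $U_x$ and is induced by its stalk at $x$. Clearly $\pi^*\wt M=\wt M$. Also $\pi_*\wt M=\wt M$, because for $x'\geq x$ the affineness of $E_{x'}$ gives $\Gamma(E_{x'},\wt M)=M\otimes_{\OO_x}\OO_{x'}$.
\end{proof}

\section{The spectrum of a ringed finite space}

Let $T$ be a ringed finite space. Its \emph{spectrum} $\wh T$ is the set of pairs $(t,\pp)$, with $t\in T$ and $\pp\in\Spec\OO_t$. A basis of its topology consists of the sets
\[
D_U(a)=\{(t,\pp): t\in U,\ a_t\notin\pp\},\qquad U\subseteq T\text{ open},\quad a\in\OO(U).
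\]
As for the spectrum of a ring, a section of $\OO_{\wh T}$ is a family of elements of the rings $(\OO_t)_\pp$ that is locally a quotient of two sections of $\OO_T$. The stalk at $(t,\pp)$ is $(\OO_t)_\pp$. The projection $\lambda\colon\wh T\to T$ is a morphism, and $\lambda^{-1}(U)=\wh U$. We abbreviate $D_{U_t}(a)$ to $D_t(a)$. The sets $D_t(a)$ with $a\notin\pp$ are a basis of neighborhoods of $(t,\pp)$.

We use the universal property of the spectrum \cite[\S2.2 and Corollary 6]{Gillam}: \emph{if $E$ is a locally ringed space and $p\colon E\to T$ is a morphism, there is a unique local morphism $\sigma_p\colon E\to\wh T$ with $\lambda\sigma_p=p$.} It sends $e$ to $(p(e),\pp)$, where $\pp$ is the preimage of the maximal ideal of $\OO_{E,e}$. In particular, a morphism $h\colon T\to Y$ of ringed finite spaces induces a local morphism $\wh h\colon\wh T\to\wh Y$. By uniqueness, for any local $f\colon E'\to E$,
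\begin{equation}\label{sigma}
\sigma_{hp}=\wh h\,\sigma_p,\qquad \sigma_{pf}=\sigma_p f.
\end{equation}

\begin{prop}\label{chart}
The space $B=D_t(a)$ is quasi-compact and affine, with ring $A=\OO_t[1/a]$. For every open subset $V$ of $\Spec A$ we have $H^i(\rho^{-1}V,\OO)=H^i(V,\OO)$.
\end{prop}

\begin{proof}
Let $\rho\colon B\to\Spec A$ be the local morphism given by $A\to\OO(B)$, and regard $\Spec A$ as a subset of $\Spec\OO_t$. The preimages of the principal neighborhoods of $\pp\in\Spec A$ are the sets $D_t(ab)$ with $b\in\OO_t\setminus\pp$, and these form a basis of neighborhoods of $(t,\pp)$. Therefore:
\begin{enumerate}
\item[(i)] $(\rho_*F)_\pp=F_{(t,\pp)}$ for every sheaf $F$ on $B$;
\item[(ii)] every open covering of $B$ is refined by the preimage of an open covering of $\Spec A$.
\end{enumerate}
By (ii), $B$ is quasi-compact. By (i), $\rho_*$ is exact, commutes with direct sums, and sends $\OO_B$ to $\OO_{\Spec A}$. This gives the equality of cohomology groups. It also shows that $\rho_*$ and $\rho^*$ carry presentations by free modules over $\rho^{-1}V$ to presentations over $V$, and back. The unit and counit are isomorphisms on free modules, hence on modules having such a presentation. By (ii), $\rho^*$ is then an equivalence on quasi-coherent modules. So $B$ is affine.
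\end{proof}

\begin{cor}\label{cohomology}
Let $U\subseteq T$ be open and $a\in\OO(U)$. Then
\[
H^i(D_U(a),\OO)=H^i(U,\OO)[1/a].
\]
Moreover, $U$ is affine if and only if $\wh U$ is.
\end{cor}

\begin{proof}
By Proposition \ref{chart}, Proposition \ref{comparison} applies to the projection $D_U(a)\to(U,\OO[1/a])$. The sheaf $\OO[1/a]$ is the direct limit of $\OO\xrightarrow{a}\OO\xrightarrow{a}\cdots$, which gives the formula. For the last claim take $a=1$.
\end{proof}

\begin{thm}\label{factor}
Assume that $E=D_U(a)$ is affine, and let $A=\OO(E)$. Every local morphism $u\colon E\to S$ to a scheme is $v\rho$ for a unique morphism of schemes $v\colon\Spec A\to S$.
\end{thm}

\begin{proof}
Corollary \ref{cohomology}, applied to the sets $D_U(ab)$ with $b\in\OO(U)$, gives $\rho_*\OO_E=\OO_{\Spec A}$.

The map $\rho$ is surjective. Indeed, let $\pp\in\Spec A$ have residue field $k$. Since $E$ is affine, $\wt k\neq0$, so $(\OO_t)_\qq\otimes_Ak\neq0$ for some $(t,\qq)\in E$. Hence some prime $\qq'\subseteq\qq$ satisfies $\rho(t,\qq')=\pp$.

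Let $W\subseteq S$ be open, and let $\Qc$ be the quotient of $\OO_S$ given by the reduced structure on $S\setminus W$. Then $u^*\Qc$ is a quasi-coherent quotient of $\OO_E$. Since $E$ is affine, it equals $\wt{A/J}$ for an ideal $J$ of $A$. As $u$ and $\rho$ are local, comparing supports gives
\[
u^{-1}(W)=\rho^{-1}(\Spec A\setminus V(J)).
\]
Thus two points in a fiber of $\rho$ have images in $S$ with the same neighborhoods, and these images coincide because $S$ is $T_0$. So $u=v\rho$ for a map $v$, which is continuous because $v^{-1}(W)=\Spec A\setminus V(J)$. By Remark \ref{epi}, $v$ is a morphism in a unique way. It is local because $u$ and $\rho$ are local and $\rho$ is surjective.
\end{proof}

\begin{cor}\label{invariance}
Let $\phi\colon T\to Y$ be a qc-isomorphism and $S$ a scheme. Composition with $\wh\phi$ is a bijection $\Homl(\wh Y,S)\to\Homl(\wh T,S)$.
\end{cor}

\begin{proof}
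As $V$ runs over the open subsets of $Y$, the maps $\Homl(\wh V,S)\to\Homl(\wh{\phi^{-1}V},S)$ form a morphism of sheaves of sets. So we may take $V=U_y$. Then both spectra are affine with ring $\OO_y$, by Corollary \ref{cohomology}, and Theorem \ref{factor} identifies both sets with $\Homl(\Spec\OO_y,S)$.
\end{proof}

\section{Finite models}

\begin{defn}
A \emph{charted space} is one of the following:
\begin{enumerate}
\item a qcqs scheme, whose \emph{charts} are its affine open subschemes;
\item the spectrum $\wh T$ of a given schematic finite space $T$, whose \emph{charts} are the sets $D_t(a)$.
\end{enumerate}
Empty charts are allowed.
\end{defn}

In both cases the charts are quasi-compact and affine, they form a basis, and finitely many of them cover the space. If $B'\subseteq B$ are charts, then $\OO(B)\to\OO(B')$ is flat. To see this for $\wh T$, note that a non-empty $D_{t'}(a')$ has a point over $t'$, obtained by contracting a prime ideal. So
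\begin{equation}\label{order}
\emptyset\neq D_{t'}(a')\subseteq D_t(a)\quad\Longrightarrow\quad t\leq t'.
\end{equation}
Then $\OO_{t'}[1/a']$ is flat over $\OO_t$, hence over $\OO_t[1/a]$.

\begin{defn}
Let $f\colon E\to E'$ be a local morphism of charted spaces. For charts $B\subseteq E$ and $C\subseteq E'$, put $H^i(B,C)=H^i(B\cap f^{-1}C,\OO)$. We call $f$ \emph{admissible} if all the sets $B\cap f^{-1}C$ are quasi-compact and the natural maps
\begin{align*}
H^i(B,C)\otimes_{\OO(B)}\OO(B')&\to H^i(B',C),\\
H^i(B,C)\otimes_{\OO(C)}\OO(C')&\to H^i(B,C')
\end{align*}
are bijective for all $i\geq0$ and all charts $B'\subseteq B$, $C'\subseteq C$.
\end{defn}

\begin{prop}\label{admissible}
The following morphisms are admissible:
\begin{enumerate}
\item every local morphism $f\colon E\to S$ from a charted space to a qcqs scheme;
\item $\wh h\colon\wh T\to\wh Y$, for every schematic morphism $h\colon T\to Y$ of schematic finite spaces.
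\end{enumerate}
In particular, the identity of any charted space is admissible.
\end{prop}

\begin{proof}
(1) Write $f_{\vert B}=v\rho$ with $v\colon\Spec\OO(B)\to S$. This is trivial if $E$ is a scheme, and is Theorem \ref{factor} otherwise. Since $S$ is quasi-separated, $V=v^{-1}C$ is a qcqs scheme. Hence $B\cap f^{-1}C=\rho^{-1}V$ is a finite union of charts, and $H^i(B,C)=H^i(V,\OO)$ by Proposition \ref{chart}. Replacing $B$ by $B'$ replaces $V$ by $V\times_{\OO(B)}\OO(B')$, by the uniqueness of $v$. Replacing $C$ by $C'$ replaces $V$ by $V\times_CC'$. Both conditions now follow from flat base change.

(2) Let $B=D_t(a)$ and $C=D_y(b)$. Then $B\cap\wh h^{-1}C=D_{U_{ty}}(ab)$ is a finite union of charts, and Corollary \ref{cohomology} gives
\[
H^i(B,C)=\OO(B)\otimes_{\OO_t}H^i(U_{ty},\OO)\otimes_{\OO_y}\OO(C).
\]
For non-empty $B'$ and $C'$, the two conditions follow from this formula, \eqref{order} and Definition \ref{schematic}. For an empty chart both sides of the condition are zero.
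\end{proof}

\begin{defn}
A \emph{model} of a charted space $E$ is a morphism $p\colon E\to Z$ to a ringed finite space such that $\OO_Z=p_*\OO_E$ and every $p^{-1}(U_z)$ is a chart. It need not be surjective.
\end{defn}

\begin{ejem}\label{models}
(1) By Proposition \ref{chart}, $\lambda\colon\wh T\to T$ is a model.

(2) A finite open covering of a qcqs scheme $S$ is \emph{locally affine} if, for each $s\in S$, the intersection of the members containing $s$ is an affine scheme. Give $S$ the topology generated by the covering, let $\pi\colon S\to X$ be the map to its $T_0$ quotient, and put $\OO_X=\pi_*\OO_S$. This is the finite space associated to the covering in \cite{RFS}, and it is a model of $S$.
\end{ejem}

\begin{prop}\label{descend}
Let $p\colon E\to Z$ and $p'\colon E'\to Z'$ be models.
\begin{enumerate}
\item $Z$ is a schematic finite space. If $f\colon E\to E'$ is admissible, any morphism $g\colon Z\to Z'$ with $gp=p'f$ is schematic.
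\item If $E=E'$, any morphism $g\colon Z\to Z'$ with $gp=p'$ is a qc-isomorphism.
\item If $E$ is a scheme, $\sigma_p\colon E\to\wh Z$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The restrictions of $Z$ and $Z'$ are restrictions between charts, so they are flat. By Proposition \ref{comparison},
\[
H^i(U_z\cap g^{-1}U_{z'},\OO)=H^i(p^{-1}U_z,\,p'^{-1}U_{z'}).
\]
So the conditions for $g$ to be schematic are among those for $f$ to be admissible. Taking $f$ and $g$ to be identities shows that $Z$ is schematic.

(2) The morphism $g$ is schematic by (1), and $g_*\OO_Z=p'_*\OO_E=\OO_{Z'}$. The rest follows from Proposition \ref{comparison}. The set $g^{-1}U_{z'}$ is affine because its preimage in $E$ is a chart. If $\mathcal M$ is quasi-coherent on $Z$, then so is $g_*\mathcal M=g_*p_*p^*\mathcal M=p'_*p^*\mathcal M$.

(3) The preimage of a chart $D_z(a)$ is the principal open subset of $p^{-1}U_z$ defined by $a$. It is a chart with the same ring $\OO_z[1/a]$. So the conditions for $\sigma_p$ are among those for $\Id_E$.
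\end{proof}

\begin{prop}\label{refine}
Let $E$ be a charted space, and let $f_j\colon E\to X_j$ be finitely many morphisms to ringed finite spaces, under which open subsets have quasi-compact preimages. Then all the $f_j$ factor through one surjective model of $E$.
\end{prop}

\begin{proof}
Choose charts $B_1,\dots,B_n$ covering $E$ such that each of these preimages is a union of some of them. We first enlarge this family so that, for each point $e$, the intersection $N(e)$ of the members containing $e$ is a chart.

If $E=\wh T$, add all the charts $D_t(1)$. The members $D_{t_i}(a_i)$ that contain $e=(t,\pp)$ have $t_i\leq t$, and one of them is $D_t(1)$. So $N(e)=D_t(\prod a_i)$.

If $E$ is a scheme, add a finite affine covering $\{V_{I,k}\}_k$ of $\bigcap_{i\in I}B_i$ for every non-empty $I\subseteq\{1,\dots,n\}$, taking $\{B_i\}$ when $I=\{i\}$. Given $e$, let $I=\{i:e\in B_i\}$ and choose $V=V_{I,k}$ containing $e$. If $e\in V_{J,l}$, then $J\subseteq I$. So $V$ and $V_{J,l}$ lie in a common affine scheme $B_j$, and $V\cap V_{J,l}$ is affine. Thus $N(e)$ is a finite intersection of affine open subschemes of the affine scheme $V$, and it is affine. (In particular, locally affine coverings exist.)

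Let $\tau$ be the topology generated by the enlarged family. Let $p\colon E\to Z$ be the quotient of $(E,\tau)$ in which $e$ and $e'$ are identified when $N(e)=N(e')$ and $f_j(e)=f_j(e')$ for all $j$. Then $Z$ is finite. Every $\tau$-open set is a union of classes, so $p^{-1}(U_{p(e)})=N(e)$. With $\OO_Z=p_*\OO_E$, the map $p$ is a surjective model. Each $f_j$ is $\tau$-continuous and constant on the classes, so it factors through $p$ by Remark \ref{epi}.
\end{proof}

Proposition \ref{refine} applies to models of $E$, and to the composite of an admissible morphism $E\to E'$ with a model of $E'$. The next example, which is not used later, shows why we refine spectra and not only schemes.

\begin{ejem}\label{ZQ}
Let $T=\{0<1\}$, with $\OO_0=\ZZ$ and $\OO_1=\QQ$. It is schematic, and its projection to the point with ring $\ZZ$ is a qc-isomorphism. Yet no model $Z$ of $\Spec\ZZ$ has a schematic morphism to $T$. Otherwise, for a point $z$ with $\OO_z\neq0$, we would have $\OO(U_{z1})=\OO_z\otimes_\ZZ\QQ=\QQ$, which is not the ring of an open subset of $\Spec\ZZ$.
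\end{ejem}

\section{The embedding theorem}

Fix a model $\pi_E\colon E\to\Phi(E)$ of each charted space, as in Example \ref{models}. For a scheme we take the model associated to a chosen locally affine covering. For a spectrum we take $\lambda$, so that $\Phi(\wh T)=T$.

\begin{defn}
A \emph{presentation} $(p,\phi,g)$ of an admissible morphism $f\colon E\to E'$ is a commutative diagram
\[
\xymatrix{ & E\ar[dl]_{\pi_E}\ar[d]^{p}\ar[r]^{f} & E'\ar[d]^{\pi_{E'}}\\
\Phi(E) & Z\ar[l]^{\phi}\ar[r]_{g} & \Phi(E')}
\]
in which $p$ is a model. Presentations exist by Proposition \ref{refine}. By Proposition \ref{descend}, $g$ is schematic and $\phi$ is a qc-isomorphism. We put $\Phi(f)=g\phi^{-1}$, a morphism of $\Cq$.
\end{defn}

\begin{prop}\label{functor}
The morphism $\Phi(f)$ does not depend on the presentation. If $f$, $f'$ and $f'f$ are admissible, then $\Phi(f'f)=\Phi(f')\Phi(f)$.
\end{prop}

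\begin{proof}
Given presentations $(p_i,\phi_i,g_i)$ for $i=1,2$, choose a surjective model $q$ with $p_i=k_iq$. The $k_i$ are qc-isomorphisms. Since $q$ is an epimorphism, $\phi_1k_1=\phi_2k_2$ and $g_1k_1=g_2k_2$. Hence $g_1\phi_1^{-1}=g_2\phi_2^{-1}$.

Let $(p',\phi',g')$ be a presentation of $f'$. Choose a model $p$ of $E$ with $\pi_E=\phi p$ and $p'f=kp$. Then $k$ is schematic, $(p,\phi,\phi'k)$ presents $f$, and $(p,\phi,g'k)$ presents $f'f$. So
\[
\Phi(f')\Phi(f)=g'\phi'^{-1}\phi'k\phi^{-1}=g'k\phi^{-1}=\Phi(f'f).\qedhere
\]
\end{proof}

If $\pi_{E'}f=g\pi_E$, then $(\pi_E,\Id,g)$ is a presentation, and so $\Phi(f)=g$. In particular,
\begin{equation}\label{values}
\Phi(\Id)=\Id,\qquad\Phi(\wh h)=h,\qquad\Phi(\sigma_{\pi_E})=\Id_{\Phi(E)}
\end{equation}
for every schematic morphism $h$ in $\C$ and every charted space $E$. Here $\sigma_{\pi_E}$ is admissible by Proposition \ref{descend}(3) if $E$ is a scheme, and it is the identity if $E$ is a spectrum.

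Thus $\Phi$ restricts to a functor from qcqs schemes to $\Cq$. It is the functor of \cite{RFS}, which is defined there by the presentation that comes from a sufficiently fine locally affine covering.

\begin{thm}\label{main}
For every charted space $E$ and every qcqs scheme $S$, the map
\[
\Phi\colon\Homl(E,S)\to\Hom_{\Cq}(\Phi(E),\Phi(S))
\]
is bijective. In particular, the functor $\Phi$ from quasi-compact and quasi-separated schemes to $\Cq$ is fully faithful.
\end{thm}

\begin{proof}
Write $\pi\colon S\to X$ for the chosen model of $S$. The local morphisms
\[
\wh{U_x}\xrightarrow{\ \rho\ }\Spec\OO_x=\pi^{-1}(U_x)\subseteq S
\]
are compatible for $x\leq x'$, so they define a local morphism $\epsilon\colon\wh X\to S$. The composite $\epsilon\sigma_\pi$ maps each affine scheme $\pi^{-1}(U_x)$ to itself and induces the identity on its ring. Hence $\epsilon\sigma_\pi=\Id_S$. By Proposition \ref{functor} and \eqref{values}, $\Phi(\epsilon)=\Id_X$.

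By Corollary \ref{invariance}, the contravariant functor $Y\mapsto\Homl(\wh Y,S)$ extends from $\C$ to $\Cq$. Denote by $\alpha^*$ its value on a morphism $\alpha\colon Y'\to Y$ of $\Cq$. We claim that
\begin{equation}\label{natural}
\Phi(\alpha^*u)=\Phi(u)\,\alpha\qquad\text{for all }u\in\Homl(\wh Y,S).
\end{equation}
For a schematic morphism $\alpha=h$ this reads $\Phi(u\wh h)=\Phi(u)h$, which holds by Proposition \ref{functor} and \eqref{values}. The morphisms satisfying \eqref{natural} are closed under composition and under taking inverses, so the claim follows.

For $\alpha\colon\Phi(E)\to X$ in $\Cq$, define
\[
\Psi(\alpha)=(\alpha^*\epsilon)\,\sigma_{\pi_E}\in\Homl(E,S).
\]
By \eqref{values} and \eqref{natural},
\[
\Phi(\Psi(\alpha))=\Phi(\alpha^*\epsilon)=\Phi(\epsilon)\,\alpha=\alpha.
\]
Conversely, let $f\colon E\to S$ be a local morphism, with presentation $(p,\phi,g)$, and put $u=\Phi(f)^*\epsilon$. From $\Phi(f)\phi=g$ we get $u\wh\phi=\epsilon\wh g$. Since $\pi_E=\phi p$ and $gp=\pi f$, the rules \eqref{sigma} give
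\[
\Psi(\Phi(f))=u\,\sigma_{\phi p}=u\,\wh\phi\,\sigma_p=\epsilon\,\wh g\,\sigma_p=\epsilon\,\sigma_{\pi f}=\epsilon\,\sigma_\pi f=f.
\]
So $\Psi$ is the inverse of $\Phi$.
\end{proof}

The affine case, \cite[Theorem 8.5]{RFS}, follows at once.

\begin{cor}
The functor $\Phi$ is an equivalence from affine schemes to the full subcategory of $\Cq$ formed by the affine schematic finite spaces.
\end{cor}

\begin{proof}
The space $\Phi(\Spec A)$ is affine by Proposition \ref{comparison}, so only essential surjectivity remains. Let $X$ be affine and schematic, with $A=\OO(X)$. Its projection to the one-point space $(*,A)$ is a qc-isomorphism, directly from Definition \ref{schematic}. Since $(*,A)$ is a model of $\Spec A$, it is isomorphic to $\Phi(\Spec A)$ in $\Cq$, by Propositions \ref{refine} and \ref{descend}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Brandenburg and A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, arXiv:1202.5147.

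\bibitem{Gillam} W. D. Gillam, \emph{Localization of ringed spaces}, arXiv:1103.2139.

\bibitem{Hakim} M. Hakim, \emph{Topos annel\'es et sch\'emas relatifs}, Ergebnisse der Mathematik und ihrer Grenzgebiete 64, Springer, 1972.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Lax} J. S\'anchez Gonz\'alez, \emph{Lax colimits of posets with structure sheaves: applications to descent}, arXiv:2301.03123.

\bibitem{Proper} J. S\'anchez Gonz\'alez, \emph{Finiteness of cohomology for pro-locally proper maps}, arXiv:2305.11693.

\bibitem{RFS} F. Sancho de Salas, \emph{Ringed finite spaces}, arXiv:1409.4574.

\bibitem{Homotopy} F. Sancho de Salas, \emph{Homotopy of ringed finite spaces}, arXiv:1511.06284.

\bibitem{FSS} F. Sancho de Salas, \emph{Finite spaces and schemes}, arXiv:1602.02393.

\bibitem{Notes} F. Sancho and P. Sancho, \emph{Notes on schematic finite spaces}, arXiv:2102.09263.

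\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
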